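# Sharp Radiation Bounds and the Merger Threshold in Myers-Perry Black Hole Collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We treat analytically the area-theorem bound on the energy radiated when Myers-Perry black holes merge, for every $D\ge4$ and every orientation of the spins. If the black holes are not ultraspinning, the bound is at least its value for non-rotating black holes of the same masses, so the second law allows the merger. This inequality stops holding exactly at the ultraspinning surface. For two such black holes in $D\neq5$, the radiated fraction is at most $1-2^{-(n+1)/(D-2)}$, where $n=\lfloor (D-1)/2\rfloor$. This is the sharp analogue of Hawking's 50%. We also find the extremal orientations. Finally, the largest value of $a/r_h$ below which every pair is allowed to merge is $1+3(\ln2/D)^{1/3}+O(D^{-2/3})$. For equal horizon areas we obtain this threshold exactly in half of the dimensions $D\ge10$.

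## 1. Introduction

Merging black holes are strong sources of gravitational waves, and the area theorem limits the energy they can release. Hawking showed that at most 29% of the initial mass is radiated by two Schwarzschild black holes, and at most 50% by two Kerr black holes [1]. Wald explained the dependence of this bound on the spins by the spin-spin interaction [2].

The Myers-Perry (MP) black hole [3] rotates in several planes, and for $D\ge6$ its spin can be arbitrarily large. Emparan and Myers argued that it then becomes unstable [4]. Dias et al. defined the *ultraspinning surface*, at which the entropy at fixed mass stops being concave in the angular momenta [5]. Dolan studied the associated degenerate loci in all dimensions [6].

For two non-rotating black holes in $D$ dimensions, the radiated fraction is at most $1-2^{-1/(D-2)}$ [7]. The values found in simulations are far smaller [7,8]. Gwak and Lee extended the bound to MP black holes with aligned rotation planes and evaluated it numerically for selected parameters [9]. They observed that it is larger for anti-parallel spins. They also found that for $D\ge6$ it can fall to zero at large spin, so that no MP remnant is possible. Later work added a cosmological constant [10] or used Rényi entropies in anti-de Sitter space [11]. To our knowledge, neither the range of the bound for rotating black holes in $D\ge6$ nor the spin at which mergers first become forbidden has been determined.

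In this paper, we determine the range of the bound for all black holes inside the ultraspinning surface (Theorem 1) and identify the extremal orientations (Theorem 2). We then locate the onset of forbidden mergers (Theorem 3). The main step is to promote the local concavity of the entropy, which defines the ultraspinning surface, to a global inequality.

Section 2 describes the MP black hole and proves this global concavity. Section 3 derives the bounds and the threshold. Section 4 summarizes the results.

## 2. Myers-Perry Black Holes

Let $n=\lfloor (D-1)/2\rfloor$ and $k=D-3$. Put $\beta=1/2$ for even $D$ and $\beta=1$ for odd $D$, so that $k=2n-2\beta$. For mass parameter $\mu$ and spin parameters $a_i$, the horizon $r_h$ is the largest root of $r^{-2\beta}\prod_{i=1}^n(r^2+a_i^2)=\mu$, and

$$M=\frac{(D-2)\Omega_{D-2}}{16\pi G_N}\mu,\qquad J_i=\frac{\Omega_{D-2}}{8\pi G_N}\mu a_i,\qquad A_H=\Omega_{D-2}\,\mu r_h .$$

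We use the rescaled area and angular momenta, and their ratios:

$$s=\mu r_h,\qquad j_i=\mu a_i,\qquad x_i=\frac{j_i}{s}=\frac{a_i}{r_h},\qquad u_i=x_i^2 .$$

In a general frame the angular momentum is a real antisymmetric $(D-1)\times(D-1)$ matrix $\mathcal J$. Its eigenvalues are $\pm ij_1,\dots,\pm ij_n$, together with a zero for even $D$. With $X=\mathcal J/s$, the horizon equation becomes the known mass formula [12],

$$\mu(s,\mathcal J)^{D-2}=s^kQ,\qquad Q=\det(1+X)=\prod_i(1+u_i).\tag{1}$$

The temperature is $\tau/2\pi r_h$, where

$$\tau=\sum_i\frac1{1+u_i}-\beta=\frac12\frac{\partial\ln\mu^{D-2}}{\partial\ln s}.\tag{2}$$

At fixed $\mathcal J$, $\tau$ is nondecreasing in $s$. Outer horizons correspond to $\tau\ge0$, that is, to $s\ge s_{\rm ext}(\mathcal J)$. Here $s_{\rm ext}$ is the zero of $\tau$, and $s_{\rm ext}=0$ if there is no zero. The quantity

$$F=\mu^q=s\,f(x),\qquad q=\frac{D-2}{D-3},\qquad f=Q^{1/k},$$

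is homogeneous of degree one in $(s,j)$.

### 2.1 The Ultraspinning Surface

Let $g(x)=\ln(1+x^2)$, and write $g_i'=g'(x_i)$ and $g_i''=g''(x_i)$. The Hessian of $f$ is $(f/k)H$, where

$$H(v)=\sum_i g_i''v_i^2+\frac1k\Big(\sum_i g_i'v_i\Big)^2,\qquad g_i''=\frac{2(1-u_i)}{(1+u_i)^2}.$$

Move along a straight line in $j$ at fixed $\mu$, and let $v=x'$ be the velocity of $x$. We have $\partial_sF=2f\tau/k$, and the Hessian of $F$ along $(s',j')$ is $sfH(v)/k$. Differentiating $F=\text{const}$ twice therefore gives

$$s''=-\frac{s}{2\tau}H(v).\tag{3}$$

Following [5], we call a black hole *non-ultraspinning* if $H\ge0$. We denote this set of $x$ by $\mathcal C$.

Order the spins so that $u_1\ge u_2\ge\cdots$. If $u_1\le1$, then $H\ge0$. If $u_1>1$ and $u_2\ge1$, then $H$ is negative on a vector in the $(1,2)$ plane orthogonal to $g'$. If $u_1>1>u_2$, then $H$ has at most one non-positive eigenvalue. It is then semidefinite exactly when $\det H\ge0$, which means $k+\sum_i g_i'^2/g_i''\le0$. Thus

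$$\mathcal C=\{u_1\le1\}\cup\{u_1>1>u_2,\ G\le\beta\},\qquad G=\sum_i\frac1{1-u_i}.\tag{4}$$

The locus $G=\beta$ appears in [6].

In $D=4,5$ every black hole lies in $\mathcal C$. In $D=6$, Eq. (4) reads $(1+u_1)(1+u_2)\le4$. For $D\ge7$, the terms with $i\ge3$ contribute at least $1\ge\beta$ to $G$, which forces $u_1+u_2\le2$. Hence, for all $D\ge6$,

$$(1+u_1)(1+u_2)\le4,\qquad Q\le2^n\qquad\text{on }\mathcal C.\tag{5}$$

Since $(1+u_1)(1+u_2)=(|x_1|+|x_2|)^2+(1-|x_1x_2|)^2$, the set $\mathcal C$ lies in the convex set

$$\mathcal K=\{x:\ |x_i|+|x_l|\le2\ \text{ for all } i\ne l\}.$$

On $\mathcal K$ we have $|x_ix_l|\le1$ for $i\ne l$. This gives $(1+u_1)^{-1}+(1+u_2)^{-1}\ge1$, so $\tau>0$ on $\mathcal K$ for $D\ge6$.

### 2.2 Global Concavity of the Entropy

**Lemma 1.** *Let $D\ge6$. The ordered vectors $j_1\ge\dots\ge j_n\ge0$ of non-ultraspinning black holes with $\mu=1$ form a convex set $\mathcal D$, and $s$ is concave on $\mathcal D$.*

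*Proof.* By Eq. (3), only the convexity of $\mathcal D$ needs proof. At $\mu=1$ we have $j=x/f(x)$. Along each ray in $\mathcal C$, $|j|$ increases with $|x|$, because $\tau>0$.

Consider the convex cone $V=\{j_1>\max_{i\ge2}|j_i|\}$. On the part of a ray in $V$ where $u_1>1>\max_{i\ge2}u_i$, the function $G$ increases from $-\infty$ to $+\infty$. If only $j_1$ is nonzero, it increases to $n-1>\beta$ instead. The ray therefore crosses $G=\beta$ once and transversally, at a point $x_*(j)$.

The function $\rho(j)=f(x_*)j_1/x_{*1}$ is smooth and homogeneous of degree one on $V$. It extends continuously to $\bar V$, since $1<x_{*1}<j_1/\max_{i\ge2}|j_i|$. The set $\mathcal D$ is the ordered part of $\{\rho\le1\}$, so it suffices to show that $\rho$ is convex on $V$. By homogeneity, this holds if $G''\ge0$ along every straight line in $j$, at $\mu=1$, that is tangent to $G=\beta$.

Write $\psi(x)=1/(1-x^2)$ and $\pi_i=\psi_i'v_i$. Tangency means $\sum_i\pi_i=0$. By symmetry and continuity we may assume that all $x_i>0$. Using $x''=-(s''x+2s'v)/s$ and Eq. (3), we find

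$$G''=\sum_i\frac{\pi_i^2}{A_i}+\frac\Gamma\tau H(v),\tag{6}$$

where

$$A_i=\frac{\psi_i'^2}{\psi_i''}=\frac12\Big(\frac1{1-u_i}-\frac1{1+3u_i}\Big),\qquad \Gamma=\sum_i\frac{u_i}{(1-u_i)^2}.$$

The second term in Eq. (6) is non-negative. Only $A_1$ is negative, so by the Cauchy-Schwarz inequality the first term is non-negative whenever

$$\sigma:=\sum_iA_i=\frac12\Big(\beta-\sum_i\frac1{1+3u_i}\Big)\le0 .$$

For $D\ge8$, the inequalities $u_1+u_2\le2$ and $u_i\le 1$ for $i\ge2$ show that the last sum is at least $n/4\ge\beta$. For $D=6$, put $p=u_1u_2\le1$. Then $u_1+u_2=3-p$, and the sum equals $(11-3p)/(10+6p)\ge1/2$. This settles every $D\ne7$.

For $D=7$, $\sigma$ is positive near $x=(1,1,1)$, and both terms of Eq. (6) are needed. Put $z_i=(1+u_i)/(1-u_i)$, with $z_2\ge z_3>1$ and $Z=z_2+z_3$. The equation $G=1$ becomes $z_1=-1-Z$, and

$$A_i=\frac{z_i^2-1}{4z_i-2}=\frac{z_i}4+\frac18-\frac3{8(2z_i-1)},\qquad d_i:=\frac{g_i'}{\psi_i'}=\frac2{z_i(z_i+1)},$$

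$$C_i:=\frac{\psi_i'^2}{g_i''}=\frac{z_i^2(z_i+1)^2(z_i-1)}4,\qquad 4\Gamma=\sum_i(z_i^2-1),\qquad 2\tau=1+\sum_i\frac1{z_i}.$$

Since $C_2+C_3\le|C_1|$, Cauchy-Schwarz gives $\sum_ig_i''v_i^2\ge0$. Therefore

$$G''\ge\sum_i\frac{\pi_i^2}{A_i}+\gamma\Big(\sum_id_i\pi_i\Big)^2,\qquad \gamma=\frac{\Gamma}{4\tau}.$$

The case $\pi_1=0$ is trivial, so take $\pi=(-1,t,1-t)$. Let $A=A_2+A_3=|A_1|+\sigma$. Minimizing over $t$ shows that the right side is non-negative provided that

$$(A_2d_2+A_3d_3-Ad_1)^2\ge\frac{\sigma}{|A_1|}\Big[\frac A\gamma+(d_3-d_2)^2A_2A_3\Big].\tag{7}$$

Write $z=z_3$. The expression for $A_i$ gives $\sigma\le(z-2)/(4(2z-1))<1/8$, so we may assume $z>2$. From $A\le(Z+1)/4$ we obtain

$$Ad_1\le\frac1{2Z}\le\frac1{2z_2+4}\le\frac{z_2-1}{z_2(2z_2-1)}=A_2d_2 .$$

The left side of Eq. (7) is thus at least $E^2$, where $E=A_3d_3=(z-1)/(z(2z-1))$.

On the right side, $|A_1|\ge Z/4\ge\max(1,A_2)$. The second term is therefore at most

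$$\frac{\sigma E^2}{A_3}\le\frac{z-2}{2(z^2-1)}E^2\le\frac{E^2}{12}.$$

For the first term we use $A/|A_1|\le9/8$, $2\tau\le1+2/z$ and $2\Gamma\ge(3z-1)(z+1)$. It is at most

$$\frac98\cdot\frac{2z-1}{3z-1}\cdot\frac{z(z^2-4)}{(z+1)(z-1)^2}\,E^2\le\frac98\cdot\frac23\cdot\frac65\,E^2=\frac9{10}E^2,$$

where the factor $6/5$ follows from $z(z^2-6z+14)+6>0$. Since $1/12+9/10<1$, Eq. (7) holds. ∎

## 3. Myers-Perry Black Hole Collisions

We adopt the setting of [1,9], but allow $N\ge2$ black holes and arbitrary orientations. The black holes $b=1,\dots,N$ start at rest and far apart, and they settle to one MP black hole. The area theorem and the conservation of angular momentum give

$$s_f\ge s:=\sum_bs_b,\qquad \mathcal J_f=\mathcal J:=\sum_b\mathcal J_b .$$

The second equation follows from symmetry when the spins commute and the corresponding rotations preserve the collision. Otherwise it is an assumption.

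By Eqs. (1) and (2), the smallest possible final mass parameter is

$$\mu_{\min}=\min_{s'\ge s}\mu(s',\mathcal J)=\left[\frac{\det(s_*+\mathcal J)}{s_*^2}\right]^{1/(D-2)},\qquad s_*=\max\big(s,s_{\rm ext}(\mathcal J)\big).\tag{8}$$

When $s_{\rm ext}>s$, the lightest remnant is extremal and does not saturate the area theorem. The radiated fraction of the initial mass is at most

$$\eta=1-\frac{\mu_{\min}}{\sum_b\mu_b}.$$

We call the merger *allowed* if $\eta\ge0$ and *forbidden* otherwise. For non-rotating black holes, $\mu_{\min}$ equals $\mu_0:=\big(\sum_b\mu_b^q\big)^{1/q}$.

**Theorem 1.** *Consider non-ultraspinning black holes with arbitrary masses and orientations.*

*(a) For every $D\ge4$, $\mu_{\min}\le\mu_0$. Hence $\eta\ge1-\mu_0/\sum_b\mu_b>0$, and the merger is allowed. Equality holds when all $X_b$ coincide.*

*(b) For $D\ne5$, $\mu_{\min}\ge2^{-n/(D-2)}\mu_0$. Hence $\eta\le1-(2^nN)^{-1/(D-2)}$. Equality holds for two black holes of equal mass with opposite spins and all $|a_i|=r_h$.*

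*(c) Every neighbourhood of an ultraspinning black hole contains a pair for which $\mu_{\min}>\mu_0$. The region in (a) therefore cannot be enlarged to a neighbourhood of any ultraspinning black hole.*

For two equal masses, the range of $\eta$ is as follows.

| $D$ | 4 | 5 | 6 | 7 | 8 | 9 | 10 | $\infty$ |
|---|---|---|---|---|---|---|---|---|
| minimum (%) | 29.3 | 20.6 | 15.9 | 12.9 | 10.9 | 9.4 | 8.3 | 0 |
| supremum (%) | 50 | 100 | 40.5 | 42.6 | 37.0 | 39.0 | 35.2 | 29.3 |

**Theorem 2.** *Fix the masses and the magnitudes $|a_{bi}|$ of two non-ultraspinning black holes. Among all orientations and senses of rotation, $\eta$ is largest when the rotation planes are matched in order of decreasing spin and are all anti-parallel. It is smallest when they are matched in the same order and are all parallel.*

The proofs use weak majorization. For non-negative vectors, we write $y\prec x$ if, for each $l$, the sum of the $l$ largest entries of $y$ is at most that of $x$. In that case $y$ lies in the convex hull of the signed permutations of $x$ [13].

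Let $\mathbf j(\mathcal J)$ be the ordered vector of the $|j_i|$, and put $\mathbf j_b=\mathbf j(\mathcal J_b)$. These are the singular values, with each pair counted once. The inequalities of Mirsky and Ky Fan [14] give

$$|\mathbf j_1-\mathbf j_2|\prec\mathbf j(\mathcal J_1+\mathcal J_2),\qquad \mathbf j\Big(\sum_b\mathcal J_b\Big)\prec\sum_b\mathbf j_b .\tag{9}$$

The two alignments in Theorem 2 saturate these relations.

### 3.1 Four and Five Dimensions

Here Eq. (1) can be solved for the area:

$$2s=F+\sqrt{F^2-4j^2}\quad(D=4),\qquad 2s=\sqrt{F^2-L^2}+\sqrt{F^2-R^2}\quad(D=5).$$

In $D=5$, $L=|j_1+j_2|$ and $R=|j_1-j_2|$ are norms of the self-dual and anti-self-dual parts of $\mathcal J$. Each square root is the Lorentzian length of a future-directed causal vector that depends linearly on $(F,\mathcal J)$. By the reverse triangle inequality, a black hole with $F=\sum_bF_b$ and angular momentum $\sum_b\mathcal J_b$ exists and has rescaled area at least $\sum_bs_b$. This proves Theorem 1(a).

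The same formulas show that the vectors $j$ for which a black hole of given mass has area at least $s$ form a convex set. This set is invariant under signed permutations. Thus $\mu_{\min}$ is monotone under $\prec$, and Eq. (9) proves Theorem 2.

In $D=5$, a singly spinning black hole has $s_b\to0$ at extremality. Two of them with equal masses and opposite spins give $\eta\to1$, which explains the exception in Theorem 1(b). If they rotate in orthogonal planes instead, the lightest remnant is extremal and $\eta\to1-2^{-1/3}$. Saturating the area theorem in this case would select an inner horizon and give an unbounded final mass.

### 3.2 A Single Rotation in More Than Five Dimensions

For a common rotation plane, $s_{\rm ext}=0$. The curves computed numerically in [9] then have the explicit form

$$\mu_{\min}^{D-2}=s^{D-5}\big[s^2+(\mu_1a_1+\mu_2a_2)^2\big],\qquad s=\mu_1r_1+\mu_2r_2 .$$

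Parallel black holes with the same $a/r_h$ have $\mu_{\min}=\mu_0$, however fast they spin. A large spin alone therefore does not forbid a merger.

For general orientations, let $\ell_b=\mu_b|a_b|$, and let $\theta_1,\theta_2$ be the principal angles between the two planes. Let $c=\pm\cos\theta_1\cos\theta_2$ be the inner product of the unit spin bivectors. Then

$$\mu(s,\mathcal J)^{D-2}=s^{D-7}\Big[s^4+s^2(\ell_1^2+\ell_2^2+2c\,\ell_1\ell_2)+\ell_1^2\ell_2^2\sin^2\theta_1\sin^2\theta_2\Big].$$

This is smallest at $c=-1$ for every $s$, so anti-parallel rotation maximizes $\eta$ at all spins.

For $D\ge7$ we have $s_{\rm ext}=0$ in every orientation. Since $\sin\theta_1\sin\theta_2\le1-|c|$, the bracket is bounded by a convex function of $|c|$, and the endpoint values are attained. Hence $\eta$ is smallest for parallel planes if $\ell_1\ell_2\le2s^2$, and for orthogonal planes otherwise. For identical black holes the change occurs at $a/r_h=2\sqrt2$. Theorem 2 thus requires a restriction on the spins.

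### 3.3 Multiple Rotations in More Than Five Dimensions

For non-negative $x\in\mathcal K$, the function $\ln Q$ increases in each variable and satisfies

$$(x_i-x_l)(g_i'-g_l')=\frac{2(x_i-x_l)^2(1-x_ix_l)}{(1+u_i)(1+u_l)}\ge0 .$$

By Schur's criterion on the symmetric convex set $\mathcal K$ [13],

$$y\prec x\in\mathcal K\quad\Longrightarrow\quad y\in\mathcal K\ \text{ and }\ Q(y)\le Q(x).\tag{10}$$

*Proof of Theorem 2.* The vector $(\mathbf j_1+\mathbf j_2)/s$ is a convex combination of points of $\mathcal C$, so it lies in $\mathcal K$. By Eqs. (9) and (10), $\mathbf j(\mathcal J)/s\in\mathcal K$ in every orientation. Thus $\tau>0$ and $\mu_{\min}^{D-2}=s^kQ$. The claim follows from Eqs. (9) and (10). ∎

*Proof of Theorem 1.* (a) Put $F=\sum_bF_b=\mu_0^q$ and $\mathbf j=\sum_b\mathbf j_b$. By homogeneity, $\mathbf j_b/F_b$ is a point of $\mathcal D$ with rescaled area $s_b/F_b$. Apply Lemma 1 with the weights $F_b/F$. It gives a non-ultraspinning black hole with mass parameter $\mu_0$, angular momenta $\mathbf j$ and rescaled area $s'\ge s$.

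Since $\mathbf j(\mathcal J)\prec\mathbf j$ and $\mathbf j/s'\in\mathcal K$, Eq. (10) gives $\mu(s',\mathcal J)\le\mu_0$. Hence $\mu_{\min}\le\mu_0$. If all $X_b$ coincide, $F$ is additive and equality holds.

(b) By Eq. (5), $Q_b\le2^n$. This also holds in $D=4$. Thus $s_b\ge2^{-n/k}\mu_b^q$, and

$$\mu_{\min}^{D-2}\ge s^k\ge2^{-n}\mu_0^{D-2}.$$

The power mean inequality gives $\mu_0\ge N^{-1/(D-2)}\sum_b\mu_b$. The stated pair saturates every step.

(c) Choose a nearby non-extremal point $(s_0,x)$ and a vector $v$ with $H(v)<0$. Take two aligned black holes $(s_0,x\pm tv)$ with $t$ small. Then

$$\mu_{\min}^q=2s_0f(x)>s_0f(x+tv)+s_0f(x-tv)=\mu_0^q .\qquad ∎$$

The proof of (b) does not use the angular momentum of the remnant. This upper limit therefore remains valid when angular momentum is radiated. If each black hole rotates in only $m\ge2$ planes, the factor $2^n$ can be replaced by $2^m$. For a single rotation it can be replaced by $2(D-4)/(D-5)$.

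### 3.4 The Threshold for Forbidden Mergers

For $D\ge6$, let $\kappa_D$ be the supremum of the numbers $\kappa$ such that every pair of black holes with all $|a_i|\le\kappa r_h$ is allowed to merge, for all masses and orientations. Define $\kappa_D^{\rm eq}\ge\kappa_D$ in the same way, using only pairs of equal area. Theorem 1 gives $\kappa_D\ge1$. For an integer $m\ge1$, set

$$\hat\kappa_m=\frac2y-y,\qquad\text{where }y\in(0,1)\text{ solves }\ (1-y^2)^3=(1-4^{-1/m})(1+y^2).\tag{11}$$

For example, $\hat\kappa_1\approx7.26$, $\hat\kappa_2\approx4.52$ and $\hat\kappa_4\approx3.26$.

**Theorem 3.** *(a) For all $D\ge6$, $\kappa_D^{\rm eq}\ge\hat\kappa_n$. Equality holds if $n$ is even and $D\ge10$. Moreover, $\kappa_D^{\rm eq}\le\hat\kappa_m$ for every even $m$ with $2\le m<n$.*

*(b) As $D\to\infty$,*

$$\kappa_D=1+3\Big(\frac{\ln2}{D}\Big)^{1/3}+O(D^{-2/3}).$$

We first reduce the problem to a scalar inequality. Let $\lambda=s_1/s$, so that $X=\lambda X_1+(1-\lambda)X_2$. For $0<w<1$, define

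$$U=\max_{|x|,|y|\le\kappa}\big[g(\lambda x+(1-\lambda)y)-wg(x)-(1-w)g(y)\big]\ge0,$$

$$h(w)=-w\ln w-(1-w)\ln(1-w),\qquad K=w\ln\frac w\lambda+(1-w)\ln\frac{1-w}{1-\lambda}.$$

**Lemma 2.** *If $nU\le h(w)-kK$ for some $w$, then the merger is allowed in every orientation.*

*Proof.* Let $Y=X_1-X_2$, and let $\nu$ run over the eigenvalues of $(1+X)^{-1}Y$. Then

$$\frac{Q_1}{Q}=\prod_\nu|1+(1-\lambda)\nu|,\qquad\frac{Q_2}{Q}=\prod_\nu|1-\lambda\nu| .$$

For a unit eigenvector $e$, write $e^\dagger X_1e=ix$ and $e^\dagger X_2e=iy$. The numbers $x,y$ are real, with $|x|,|y|\le\kappa$. With $\bar x=\lambda x+(1-\lambda)y$, the equation $Ye=\nu(1+X)e$ gives

$$1+(1-\lambda)\nu=\frac{1+ix}{1+i\bar x},\qquad1-\lambda\nu=\frac{1+iy}{1+i\bar x}.$$

Each nonzero $\nu$ thus contributes at most $U/2$ to $\ln Q-w\ln Q_1-(1-w)\ln Q_2$. There are at most $2n$ of them, since $\operatorname{rank}Y\le2n$. The total is at most $nU$.

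The weighted arithmetic-geometric mean inequality gives $\mu_1+\mu_2\ge(\mu_1/w)^w\,(\mu_2/(1-w))^{1-w}$. By Eq. (1), this reads

$$(D-2)\ln(\mu_1+\mu_2)\ge k\ln s+w\ln Q_1+(1-w)\ln Q_2+h(w)-kK .$$

By hypothesis, the right side is at least $\ln(s^kQ)\ge(D-2)\ln\mu_{\min}$. ∎

*Proof of Theorem 3(a).* Take $\lambda=w=1/2$ and $\kappa>1$. Then $U>0$, and we may assume $\kappa\ge x>y\ge0$ at the maximum. The maximum is not at $y=0$, where the derivative in $y$ is positive. It is not interior, because $g'$ takes no value three times on $[0,\infty)$.

Hence $x=\kappa$ and $g'(\bar x)=g'(y)$, which means $\bar xy=1$. It follows that

$$\kappa=\frac2y-y,\qquad e^{-2U}=1-\frac{(1-y^2)^3}{1+y^2}.$$

The condition $nU\le\ln2$ of Lemma 2 is therefore equivalent to $\kappa\le\hat\kappa_n$.

Conversely, let $m\le n$ be even, and take $\kappa$ slightly above $\hat\kappa_m$. Give the first black hole $x_i=\kappa$ in $m/2$ planes and $x_i=y$ in $m/2$ other planes. Give the second black hole the same values with the two groups of planes exchanged, and the same area. The masses are equal, and $X$ has $x_i=1/y$ in all $m$ planes. Then $Q/Q_1=e^{mU}>2$, so $\mu(s,\mathcal J)>\mu_1+\mu_2$.

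The merger is forbidden provided that $\tau\ge0$ for the initial black holes and at $(s,\mathcal J)$. For $m<n$ this is automatic, since a non-rotating plane contributes $1\ge\beta$ to Eq. (2). For $m=n\ge4$, Eq. (11) gives $y^2>1/4$. The initial values of $\tau$ then exceed $n/4-\beta$, and the final value exceeds $n/5-\beta$. Both are positive for $D\ge10$. ∎

The condition on the final $\tau$ fails in $D=6$. There, equal-area black holes with $x=(5,0.3)$ and $x=(0.3,5)$ have an extremal lightest remnant. By Eq. (8), their merger is forbidden because $5.3^3>3^{3/2}\cdot26\cdot1.09$. Hence $4.5<\kappa_6^{\rm eq}\le5$.

For singly spinning black holes in a common plane, $\operatorname{rank}Y\le2$, and $n$ can be replaced by $1$ in Lemma 2. Such pairs of equal area are allowed to merge up to $a/r_h=7.2$ in every $D\ge6$.

*Proof of Theorem 3(b).* Expanding Eq. (11) gives $\hat\kappa_m=1+3(\ln2/2m)^{1/3}+O(m^{-2/3})$. Part (a) then gives the upper bound.

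For the lower bound, let $\kappa=1+\delta$ with $n\delta^3\le10$. All error terms below are uniform in $\lambda$ and $D$. We may assume $\lambda\le1/2$. Put

$$\alpha=1-2\lambda,\qquad\Lambda=\lambda(1-\lambda),\qquad \theta=\tfrac4{27}\alpha\Lambda\delta^2,\qquad w=\lambda-\theta .$$

In the definition of $U$ we may take $x,y\ge0$. For $\xi\ge0$,

$$g''(\xi)+\xi-1=\frac{(1-\xi)^2(1+3\xi+\xi^2+\xi^3)}{(1+\xi^2)^2}\ge0,$$

so $g(\xi)+(\xi-1)^3/6$ is convex. The expression maximized in $U$ is therefore at most

$$\frac\Lambda6(x-y)^2(x+y+\bar x-3)+\theta\,[g(x)-g(y)].\tag{12}$$

Write $|x-y|=\delta t$, and define

$$P_\pm(t)=t^2\Big(3-\frac{3\pm\alpha}2t\Big)\pm\frac89\alpha t .$$

If $x\ge y$, then $x\le1+\delta$ and $g'\le1$ bound Eq. (12) by $\Lambda\delta^3P_+/6$. If $y\ge x$, Eq. (12) is non-positive unless its first term is positive. In that case $y>1$ and $t<3$, so $g'\ge1-9\delta^2$ on $[x,y]$. Eq. (12) is then at most $\Lambda\delta^3(P_-+O(\delta^2))/6$.

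With $v=t-4/3\ge-4/3$,

$$P_\pm-\frac{16}9=-\frac32v^2(v+2)\mp\frac\alpha2v\Big[(v+2)^2-\frac49\Big].$$

For $v\ge0$ this is at most $\frac{16}9\alpha v-(3-2\alpha)v^2$. For $v\le0$ the bracket lies between $0$ and $\frac{16}9(v+2)$, so the expression is at most $(v+2)(\frac89\alpha|v|-\frac32v^2)\le\frac{64}{243}\alpha^2$. In both cases,

$$P_\pm\le\frac{16}9\Big[1+\frac{4\alpha^2}{9(3-2\alpha)}\Big]\le\frac{16}9\Big[1+\frac4{15}\alpha^2+\frac8{45}\alpha^4\Big].\tag{13}$$

The last step uses $(3-2\alpha)(3+2\alpha^2)\ge5$ on $[0,1]$.

On the other hand, $h(\lambda)=\ln2-\sum_{l\ge1}\alpha^{2l}/(2l(2l-1))$ and $4\Lambda=1-\alpha^2$. The series of $h(\lambda)/4\Lambda$ in $\alpha^2$ therefore has positive coefficients, beginning with $\ln2$, $\ln2-\frac12$, $\ln2-\frac7{12}$ and $\ln2-\frac{37}{60}$. Hence

$$\frac{h(\lambda)}{4\Lambda\ln2}\ge1+0.278\alpha^2+0.158\alpha^4+0.110\alpha^6 .$$

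This dominates the last bracket in Eq. (13), because $0.011-0.020\alpha^2+0.110\alpha^4>0$. We conclude that

$$nU\le\frac{2n\delta^3}{27\ln2}\,h(\lambda)\,\big(1+O(\delta^2)\big).$$

By concavity, $h(w)\ge(w/\lambda)h(\lambda)=h(\lambda)(1-O(\delta^2))$. Also, $K\le\theta^2/\Lambda$ gives $kK=O(k\Lambda\delta^4)=O(\delta)\,h(\lambda)$. Lemma 2 therefore applies to every $\lambda$ when

$$\delta^3\le\frac{27\ln2}{2n}(1-C\delta),$$

where $C$ is an absolute constant. Since $2n=D+O(1)$, this is the required lower bound. ∎

## 4. Summary and Conclusion

We have determined the range of the area-theorem bound for collisions of non-ultraspinning MP black holes. Rotation can only raise the bound above its non-rotating value, and the ultraspinning surface is exactly where this ceases to be true. For two black holes in $D\ne5$, the largest value of the bound is $1-2^{-(n+1)/(D-2)}$. It is 50% in four dimensions and tends to 29.3% at large $D$, where the non-rotating bound vanishes. The ordering of parallel and anti-parallel spins observed in [9] holds among all orientations in this region. It can fail at larger spin.

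The forbidden mergers found in [9] require at least one ultraspinning black hole and a mismatch between the two spin matrices $X_1$ and $X_2$. They result from the loss of concavity of the entropy, and they do not occur for identical parallel black holes. At large $D$ they begin at $a/r_h\simeq1+3(\ln2/D)^{1/3}$. The range $|a_i|\le r_h$ covered by Theorem 1 is therefore asymptotically the largest uniform range in which every merger is allowed.

These statements concern the constraints imposed by the second law. They do not show that a collision attains the bound, or that an allowed merger takes place. A forbidden merger excludes only a single MP remnant carrying the initial angular momentum. The exact threshold at finite $D$ remains open for unequal areas, and for equal areas when $n$ is odd or $D=6,9$.
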